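\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\begin{document}

\title[Maximal spectral gaps for sphere packings]{Maximal spectral gaps for Kleinian sphere packings in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a symmetry group of a Kleinian sphere packing of $\mathbb S^n$. Its spectral gap is called maximal if the Laplacian on $\Gamma\backslash\mathbb H^{n+1}$ has only one eigenvalue below $n^2/4$. Sarnak asked whether this holds for the Apollonian circle packing, and Kelmer, Kontorovich and Lutsko proved that it does. We settle the same question in higher dimensions. The gap is maximal for the Soddy packing ($n=3$) and for the four-dimensional Apollonian packing, while for $n\ge5$ it is not maximal for any Kleinian packing. For the Apollonian packings with $n=2,3,4$ we also exclude threshold resonances.
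\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a sphere packing of $\mathbb S^n=\partial_\infty\HH^{n+1}$, $n\ge2$, i.e. an infinite family of disjoint open round balls with dense union. Following \cite{KK}, the packing is called \emph{Kleinian} if the complement of this union is the limit set of a geometrically finite group $\Gamma$ of isometries of $\HH^{n+1}$, and any such $\Gamma$ is called a \emph{symmetry group} of $\cP$. The convex core of $\Gamma\backslash\HH^{n+1}$ then has finite volume, and its boundary $\Sigma$ is totally geodesic and of finite volume, with one component for each of the finitely many $\Gamma$-orbits of balls \cite{KK}. The rest of the quotient consists of the \emph{funnels}
\begin{equation}\label{eq-funnel}
(0,\infty)\times\Sigma\quad\text{with the metric}\quad \dd t^2+\cosh^2t\;g_\Sigma .
\end{equation}

The essential spectrum of $-\Delta$ in $L^2(\Gamma\backslash\HH^{n+1})$ is $[\nu,\infty)$ with $\nu:=n^2/4$, and the number $N(\Gamma)$ of eigenvalues below $\nu$, counted with multiplicity, is finite \cite{LP}. The lowest one equals $\delta(n-\delta)$, where $\delta$ is the dimension of the limit set \cite{Sul}. The spectral gap of $\Gamma$ is \emph{maximal} if $N(\Gamma)=1$. This property is an infinite-volume counterpart of Selberg's eigenvalue conjecture. Further eigenvalues produce secondary terms in orbit counting \cite{LP}, and they enter the error estimates for the number of spheres of bounded curvature \cite{KL}.

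We also consider the endpoint $\nu$. By a \emph{threshold resonance} we mean a non-zero real $\Gamma$-invariant solution of $-\Delta f=\nu f$ for which there are compactly supported Lipschitz functions $\chi_k$ on the quotient, equal to $1$ on any given compact set for large $k$, such that
\begin{equation}\label{eq-res}
\int_{\Gamma\backslash\HH^{n+1}}f^2|\nabla\chi_k|^2\,\dd V\to0 .
\end{equation}
This includes $L^2$ eigenfunctions as well as some solutions of slower decay, see Subsection~\ref{ss-red}.

The basic examples are the Apollonian packings. For $n=2,3,4$ let $L\subset\RR^{n-1}$ be, respectively, the lattice $2\ZZ$, the hexagonal lattice and the face-centred cubic lattice, each with minimal distance $2$. The isometries of $L$ form an affine reflection group. Its fundamental simplex $A$ is the part of the Voronoi cell of $0$ lying in a chamber of the stabilizer of $0$, and
\begin{equation}\label{eq-cov}
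\sup\nolimits_{x\in A}|x|^2=1,\ \tfrac43,\ 2\quad\text{for } n=2,\,3,\,4 .
\end{equation}
In the half-space model $\{(x,z,y):x\in\RR^{n-1},\,z\in\RR,\,y>0\}$ consider
\[
P:=\big\{(x,z,y):\ x\in A,\ z<1,\ |x|^2+z^2+y^2>4\big\}.
\]
The hemisphere meets each of the other walls at the angle $\pi/2$ or $\pi/3$, so $P$ is a fundamental domain of the group $\Gamma_n$ generated by the reflections in its walls. The set $P\cap\{z>0\}$ has finite volume, and $\{z=0\}$ is orthogonal or parallel to every wall. By the structure theorem of \cite{KK}, the $\Gamma_n$-orbit of the half-space $\{z<0\}\subset\RR^n$ is a Kleinian packing. It contains $\{z>2\}$ and the unit balls centred on $L\times\{1\}$. One obtains the Apollonian circle packing for $n=2$, the Soddy packing \cite{Sod} for $n=3$, and the Apollonian packing of \cite{Max,Bar} for $n=4$.

In 2007, Sarnak \cite{Sar} asked whether the Apollonian circle packing has a maximal spectral gap. Kelmer, Kontorovich and Lutsko \cite{KKL} gave a positive answer by means of the following comparison, which we quote only for context:

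\begin{prop}\label{prop-kkl}
Assume that $\Gamma$ is transitive on $\cP$, and let $\widetilde\Gamma$ be the lattice generated by $\Gamma$ and the reflections in the spheres of $\cP$. Then $\Gamma$ has at most as many eigenvalues below $n-1$ as $\widetilde\Gamma$.
\end{prop}

One has $n-1=\nu$ only for $n=2$. For $n\ge3$, Proposition~\ref{prop-kkl} says nothing about the interval $[n-1,\nu)$. This restriction comes from the proof, which separates the funnel from the core by a Neumann condition: the separated funnel has $n-1$ as an eigenvalue. To our knowledge, the question remained open for the Soddy packing, and no packing with $n\ge3$ was known to have a maximal gap. We prove the following two results.

\begin{theorem}\label{thm1}
For $n\in\{2,3,4\}$ one has $N(\Gamma_n)=1$, and $\Gamma_n$ has no threshold resonance.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Gamma$ be a symmetry group of a Kleinian packing of $\mathbb S^n$, with $k$ orbits of balls. If $n\ge5$, then
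\[
N(\Gamma)\ge\max\big\{2,\ k\big(\lceil n/4\rceil-1\big)\big\}.
\]
\end{theorem}

For $n=2$, only the assertion about resonances is new. Together, the theorems determine the dimensions in which a maximal gap can occur:

\begin{corol}
A Kleinian packing of $\mathbb S^n$, $n\ge2$, having a symmetry group with a maximal spectral gap exists if and only if $n\le4$.
\end{corol}

Theorem~\ref{thm1} is proved in Section~\ref{s1}. We cut along $\Sigma$ as in \cite{KKL}, but the two sides remain coupled through one average of the boundary values. A single linear constraint then removes the negative directions of both the core and the funnel. The resulting inequality is stable under small negative potentials, which excludes threshold resonances by an argument developed for Euclidean waveguides, see \cite{Pan} and the references there. Theorem~\ref{thm2} is proved in Section~\ref{s2} by test functions and a lower bound for the volume of the core. Some elementary numerical estimates needed for $n=4$ are collected in Appendix~\ref{app}.

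We point out that Theorem~\ref{thm1} passes to discrete groups containing $\Gamma_n$ with finite index, but we make no claim about subgroups. Furthermore, we only study the Laplacian on functions. For $n\ge3$, the best error term in \cite{KL} also requires the absence of non-spherical complementary series, which is not addressed here.

\section{Proof of Theorem~\ref{thm1}}\label{s1}

We first reduce the theorem to an inequality on a hyperplane (Proposition~\ref{prop-main}). By averaging along vertical lines (Lemma~\ref{lem-vert}), this inequality becomes a weighted Poincar\'e inequality on $A\times(0,1)$, which is then checked for $n\le3$ and for $n=4$.

All functions are real. The measure $\dd x$ on $A$ is normalized to total mass $1$, also inside $\dd V$, and $\av{\cdot}$ and $\Var$ denote the mean and the variance over $A$. We write $s:=|x|^2$. Extending a function on $A$ by reflections and expanding it in a Fourier series on $\RR^{n-1}/L$, one obtains
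\begin{equation}\label{eq-poin}
\av{|\nabla_xM|^2}\ge\mu_n\Var M,\qquad \mu_2=\pi^2,\quad\mu_3=\tfrac43\pi^2,\quad\mu_4=\tfrac32\pi^2>14.8 .
\end{equation}

\subsection{Reduction to a form inequality}\label{ss-red}

The Laplacian on $\Gamma_n\backslash\HH^{n+1}$ is the Neumann Laplacian on $P$. The space $\cD$ of Lipschitz functions on $\overline P$ with compact support in $\HH^{n+1}$ is a form core, so $N(\Gamma_n)$ is the maximal dimension of a subspace of $\cD$ on which
\[
Q(f):=\int_P\big(|\nabla f|^2-\nu f^2\big)\dd V
\]
is negative definite.

\begin{prop}\label{prop-main}
Let $n\in\{2,3,4\}$. There are a subspace $\cD_0\subset\cD$ of codimension one, a non-empty relatively compact open set $\omega\subset P$ and $\gamma>0$ such that $Q(f)\ge\gamma\|f\|^2_{L^2(\omega)}$ for all $f\in\cD_0$.
\end{prop}

Let us deduce Theorem~\ref{thm1}. The proposition gives $N(\Gamma_n)\le1$, and the base eigenvalue gives $N(\Gamma_n)\ge1$. For the second assertion we adapt the perturbation argument of \cite[Section~2]{Pan}. Pick $f_0\in\cD$ with $Q(f_0)<0$, and suppose that $f_1$ is a threshold resonance. For large $k$ we have $\chi_k=1$ on $\omega$ and near the support of $f_0$. An integration by parts shows that $\chi_kf_1$ is $Q$-orthogonal to $f_0$ and that $Q(\chi_kf_1)=\int f_1^2|\nabla\chi_k|^2\dd V\to0$. Hence the value of $Q-\gamma\|\cdot\|^2_{L^2(\omega)}$ at $\alpha f_0+\beta\chi_kf_1$ tends to
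\[
\alpha^2Q(f_0)-\gamma\|\alpha f_0+\beta f_1\|^2_{L^2(\omega)} .
\]
This form in $(\alpha,\beta)$ is negative definite, because the real-analytic function $f_1$ does not vanish identically on $\omega$. For large $k$ we obtain a two-dimensional subspace of $\cD$ on which $Q-\gamma\|\cdot\|^2_{L^2(\omega)}$ is negative definite. It meets $\cD_0\setminus\{0\}$, which is a contradiction.

Note that \eqref{eq-res} holds whenever $|f|\le Cy^{n/2}/r$ on $P$, where $r^2=|x|^2+z^2+y^2$. Indeed, one can take for $\chi_k$ the product of a linear cut-off on $k<r<2k$ and a logarithmic cut-off on $k^{-2}<y<k^{-1}$.

It remains to prove Proposition~\ref{prop-main}.

\subsection{Averaging along vertical lines}

The next lemma will be used for the core with $d=n$, and for $\Sigma$ with $d=n-1$. Let $X$ range over an open subset of $\{|X|^2<3\}\subset\RR^d$ and put $h:=\sqrt{4-|X|^2}$. On the region $y\ge h(X)$ of $\HH^{d+1}$ we use the coordinate $\xi:=h/y\in(0,1]$ and the average
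\[
(\EE f)(X):=d\int_0^1f(X,h/\xi)\,\xi^{d-1}\dd\xi,\qquad\text{so that}\quad\int f\,\dd V=\frac1d\int h^{-d}\,\EE f\,\dd X .
\]
The symbol $\nabla_X$ stands for the Euclidean gradient at fixed $y$.

\begin{lemma}\label{lem-vert}
Let $f$ be Lipschitz and constant for large $y$. Put $M:=\EE f$, $D:=f(X,h)-M$ and $g:=\xi^{d/2}(f-M)$. Then
\begin{equation}\label{eq-vert}
\EE\Big[y^2f_y^2-\frac{d^2}4(f-M)^2\Big]\ge\frac d2\int_0^1\xi g_\xi^2\,\dd\xi\ge\frac{d^2}2D^2 ,
\end{equation}
and for almost every $X$, all $\kappa>0$ and all $J\in\RR^d$ one has
\begin{multline}\label{eq-hor}
h^{-d}\Big(\EE\big[y^2|\nabla_Xf|^2\big]+\kappa D^2\Big)\\
\ge2J\cdot\nabla_XM-h^{d-4}\Big(\frac d{d+2}h^2|J|^2+\frac{d^2}\kappa(J\cdot X)^2\Big).
\end{multline}
\end{lemma}

\begin{proof}
Let $I:=\int_0^1\xi g_\xi^2\dd\xi$. Since $g$ vanishes at $\xi=0$ and equals $D$ at $\xi=1$, the left-hand side of \eqref{eq-vert} is
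\[
d\int_0^1(\xi g_\xi^2-d\,gg_\xi)\,\dd\xi=d\Big(I-\frac d2D^2\Big).
\]
The identity $\EE(f-M)=0$ means that $\int_0^1g\,\xi^{d/2-1}\dd\xi=0$. Therefore $D=\int_0^1\xi^{d/2}g_\xi\,\dd\xi$ and $D^2\le I/d$, which proves \eqref{eq-vert}.

Differentiation of $M=d\,h^d\int_h^\infty fy^{-d-1}\dd y$ gives $\EE\nabla_Xf=\nabla_XM-d\,h^{-2}DX$. We also have $\EE y^{-2}=\frac d{d+2}h^{-2}$. Now \eqref{eq-hor} follows by applying $\EE$ to the sum of the inequalities
\begin{align*}
h^{-d}y^2|\nabla_Xf|^2&\ge2J\cdot\nabla_Xf-h^dy^{-2}|J|^2,\\
h^{-d}\kappa D^2&\ge2d\,h^{-2}D\,(J\cdot X)-d^2\kappa^{-1}h^{d-4}(J\cdot X)^2.\qedhere
\end{align*}
\end{proof}

\subsection{The core and the funnel}

The hypersurface $\Sigma=P\cap\{z=0\}$ divides $P$ into the core $K=P\cap\{z>0\}$ and the funnel $F=P\cap\{z<0\}$. Let $f\in\cD$.

On $K$ we use Lemma~\ref{lem-vert} with $d=n$ and $X=(x,z)\in A\times(0,1)$, and we denote
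\[
M:=\EE f,\qquad m(z):=\av{M(\cdot,z)},\qquad G(z):=\av{|\nabla_xM(\cdot,z)|^2}^{1/2}.
\]
Then $Q(f)=Q_F+Q_K-S$, where $Q_F$ is the contribution of $F$ and
\[
Q_K:=\int_K\big(|\nabla f|^2-\nu(f-M)^2\big)\dd V,\qquad S:=\nu\int_KM^2\dd V=\frac1n\int_0^1\av{\nu h^{-n}M^2}\,\dd z .
\]
By \eqref{eq-vert} and \eqref{eq-hor} with $\kappa=n^2/2$, any bounded vector field $J=(J_x,J_z)$ satisfies
\begin{equation}\label{eq-core}
\begin{gathered}
nQ_K\ge\int_0^1\av{2J\cdot\nabla_XM-R(J)}\,\dd z,\\
R(J):=h^{n-4}\Big(\frac n{n+2}h^2|J|^2+2(J\cdot X)^2\Big).
\end{gathered}
\end{equation}
We will find a subspace $\cD_0$ of codimension one on which
\begin{equation}\label{eq-goal}
Q_F\ge0\quad\text{and}\quad S\le\theta\,(Q_F+Q_K),\qquad\theta:=0.99 .
\end{equation}
This implies Proposition~\ref{prop-main} with $\omega:=K\cap\{\xi>1/2\}$. Indeed, \eqref{eq-goal} gives $Q(f)\ge(1-\theta)\max\{Q_K,S\}$. For $\xi>1/2$ we have $|g|\le|D|+\sqrt I\le2\sqrt I$, so \eqref{eq-vert} bounds $\|f-M\|^2_{L^2(\omega)}$ by a constant multiple of $Q_K$, while $\nu\|M\|^2_{L^2(\omega)}\le S$.

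On $F$ we use the coordinates \eqref{eq-funnel} and put $f=(\cosh t)^{-n/2}v$, $\tau=\tanh t$. An integration by parts in $t$ yields
\begin{equation}\label{eq-QF}
Q_F=\int_0^1\!\!\int_\Sigma\Big((1-\tau^2)v_\tau^2+|\nabla_\Sigma v|^2-cv^2\Big)\dd\Sigma\,\dd\tau,\qquad c:=\frac{n(n-2)}4 .
\end{equation}
Write $v=a(\tau)+w$ with $\int_\Sigma w\,\dd\Sigma=0$ for each $\tau$. With the norms taken in $L^2(\Sigma)$ and $q(w):=\|\nabla_\Sigma w\|^2-c\|w\|^2$, we have
\begin{equation}\label{eq-split}
\begin{gathered}
Q_F=|\Sigma|\int_0^1\big((1-\tau^2)a'^2-ca^2\big)\dd\tau+Q_\perp,\\
Q_\perp:=\int_0^1\big((1-\tau^2)\|w_\tau\|^2+q(w)\big)\dd\tau .
\end{gathered}
\end{equation}

The two parts of $P$ will be coupled through $m(0)$. Put $h_0:=\sqrt{4-s}$. On $\Sigma$ we have $\dd\Sigma=h_0^{1-n}\xi^{n-2}\dd\xi\,\dd x$, and the function $\eta:=nh_0^{n-1}\xi$ has integral $1$. Thus
\begin{equation}\label{eq-m0}
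m(0)=a(0)+\ell\big(w(0)\big),\qquad\ell(w):=\int_\Sigma\eta w\,\dd\Sigma .
\end{equation}
For $w$ of mean zero, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-ell}
\ell(w)^2\le\Big(\|\eta\|^2-\frac1{|\Sigma|}\Big)\|w\|^2,\qquad\|\eta\|^2=\frac{n^2\av{h_0^{n-1}}}{n+1},\quad|\Sigma|=\frac{\av{h_0^{1-n}}}{n-1}.
\end{equation}

We need two inequalities for Lipschitz functions $p$ on $[0,1]$. The expansion in odd Legendre polynomials shows that
\begin{equation}\label{eq-leg}
\int_0^1(1-\tau^2)p'^2\dd\tau\ge2\int_0^1p^2\dd\tau\quad\text{if } p(0)=0 .
\end{equation}
Next, if $p$ takes values in a Hilbert space and $C_0,C_1>0$, then
\begin{equation}\label{eq-trace}
\|p(0)\|^2\le\Big(0.28\,C_0+\frac98C_1\Big)\int_0^1\Big(\frac{(1-\tau^2)\|p'\|^2}{C_0}+\frac{\|p\|^2}{C_1}\Big)\dd\tau .
\end{equation}
To see this, apply the Cauchy--Schwarz inequality to $p(0)=-\int_0^1\big((1-\tau)^{3/2}p\big)'\dd\tau$ and use $\int_0^1\frac{(1-\tau)^2}{1+\tau}\dd\tau=4\log2-\frac52<0.28$.

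\subsection{Dimensions two and three}

Here we take $\cD_0:=\{f\in\cD: m(0)=0\}$.

For $n=2$ we have $c=0$, and $Q_F\ge0$ is clear. Let $n=3$, so that $c=\frac34$ and $\frac83\le h_0^2\le4$. For a function $u$ on $\Sigma$, Lemma~\ref{lem-vert} with $d=\kappa=2$ and $J=\frac23\nabla_x\EE u$ gives
\[
2\big(\|\nabla_\Sigma u\|^2-\|u\|^2\big)\ge\tfrac23\av{|\nabla_x\EE u|^2}-\tfrac38\av{(\EE u)^2}.
\]
By \eqref{eq-poin}, this is non-negative for $u:=w-\av{\EE w}$. Hence $\|\nabla_\Sigma w\|\ge\|u\|\ge\|w\|$ and $q(w)\ge\frac14\|w\|^2$, and \eqref{eq-trace} with $C_0=1$, $C_1=4$ yields $\|w(0)\|^2\le4.78\,Q_\perp$. The Kantorovich inequality on $[\frac83,4]$ gives $\av{h_0^2}\av{h_0^{-2}}\le\frac{25}{24}$, so \eqref{eq-m0} and \eqref{eq-ell} imply
\[
|\Sigma|\,a(0)^2\le\Big(\frac98\cdot\frac{25}{24}-1\Big)\|w(0)\|^2=\frac{11}{64}\|w(0)\|^2 .
\]
If $\beta$ denotes the $L^2(0,1)$ norm of $a-a(0)$, then by \eqref{eq-leg}
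\[
\int_0^1\big((1-\tau^2)a'^2-\tfrac34a^2\big)\dd\tau\ge\tfrac54\beta^2-\tfrac32|a(0)|\beta-\tfrac34a(0)^2\ge-\tfrac65a(0)^2 .
\]
As $\frac65\cdot\frac{11}{64}\cdot4.78<1$, we obtain $Q_F\ge0$ from \eqref{eq-split}.

In the core, \eqref{eq-cov} gives $h^2\ge2$ for $n=2$ and $h^2\ge\frac53$ for $n=3$. Using $h\le2$ and $(J\cdot X)^2\le2s|J_x|^2+2z^2J_z^2$, we find in both cases
\[
\nu h^{-n}\le1.05,\qquad R(J)\le6|J_x|^2+r(z)J_z^2,\qquad r(z):=1.2+3.1z^2 .
\]
Since $m(0)=0$ and $\int_0^1\int_0^zr(z')\,\dd z'\dd z<0.86$, the Cauchy--Schwarz inequality gives $\int_0^1m^2\le0.86\int_0^1m'^2/r$. Choose $J=(\nabla_xM/6,\,M_z/r)$ in \eqref{eq-core} and use \eqref{eq-poin}:
\[
nQ_K\ge\int_0^1\Big(\frac{G^2}6+\frac{m'^2}r\Big)\dd z\ge1.16\int_0^1\av{M^2}\,\dd z\ge\frac{1.16}{1.05}\,nS .
\]
This proves \eqref{eq-goal} for $n=2,3$.

\subsection{Dimension four}

Now $c=2$ equals the constant in \eqref{eq-leg}, and the first term in \eqref{eq-split} has no lower bound in terms of $a(0)$ unless $a(0)=0$. We therefore take $\cD_0:=\{f\in\cD:a(0)=0\}$, so that $Q_F\ge Q_\perp$. The value $m(0)$ no longer vanishes and has to be controlled by $Q_\perp$. We use the following estimates, proved in Appendix~\ref{app}.

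\begin{lemma}\label{lem-num}
Let $n=4$.
\begin{itemize}
\item[(a)] One has $\av s=\frac34$, $\av{h_0^3}\le5.9$, $0.17\le\av{h_0^{-3}}\le0.175$ and $\Var h_0^{-3}\le0.0013$.
\item[(b)] For almost every $z$ one has $\av{s^3M^2}\le0.693\,m^2+0.4\,|m|G+0.32\,G^2$.
\item[(c)] One has $(1-r)^{-2}\le\frac{11}8+26r^3$ for $r\in[0,\frac23]$.
\end{itemize}
\end{lemma}

The inequalities \eqref{eq-goal} are an immediate consequence of the next two lemmas.

\begin{lemma}\label{lem-fun}
For $f\in\cD_0$ one has $4Q_F\ge3m(0)^2$.
\end{lemma}

\begin{proof}
Fix $\tau$ and use the notation of Lemma~\ref{lem-vert} on $\Sigma$, with $d=3$. Put
\[
M_1:=\EE w,\qquad u:=w-M_1,\qquad D:=u|_{\xi=1},\qquad D_1:=4\int_0^1u\,\xi^3\dd\xi ,
\]
so that $\ell(w)=\av{D_1}+\av{M_1}$. The function $\phi:=\xi^2u$ satisfies $\int_0^1\phi\,\dd\xi=0$. Hence the integrals of $\phi_\xi$ against the orthogonal polynomials $1$, $2\xi-1$ and $6\xi^2-6\xi+1$ are $D$, $D$ and $D-3D_1$. By Bessel's inequality,
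\[
\EE\big[\xi^2u_\xi^2-2u^2\big]=3\Big(\int_0^1\phi_\xi^2\,\dd\xi-2D^2\Big)\ge6D^2+15(D-3D_1)^2\ge2D^2+28D_1^2 .
\]
We use the term $2D^2$ in \eqref{eq-hor} with $\kappa=2$. Since $h_0^{-1}\big(\frac35h_0^2+\frac92s\big)\le7.22$ for $s\le2$, we obtain
\[
3q(w)\ge28\av{h_0^{-3}D_1^2}+\frac{\av{|\nabla_xM_1|^2}}{7.22}-2\av{h_0^{-3}M_1^2}.
\]
As $w$ has mean zero, $\av{h_0^{-3}M_1}=0$. It follows that
\begin{gather*}
\av{h_0^{-3}M_1^2}\le\av{h_0^{-3}(M_1-\av{M_1})^2}\le2^{-3/2}\Var M_1,\\
\av{M_1}^2\le\frac{\Var h_0^{-3}}{\av{h_0^{-3}}^2}\Var M_1\le0.045\Var M_1 .
\end{gather*}
By \eqref{eq-poin} we get $3q(w)\ge28\av{h_0^{-3}D_1^2}+1.34\Var M_1$. Together with $\av{D_1}^2\le5.9\av{h_0^{-3}D_1^2}$, this gives
\[
\ell(w)^2\le3\Big(\frac{5.9}{28}+\frac{0.045}{1.34}\Big)q(w)\le0.74\,q(w).
\]
On the other hand, \eqref{eq-ell} gives
\[
\ell(w_\tau)^2\le\Big(\frac{16}5\cdot5.9-\frac3{0.175}\Big)\|w_\tau\|^2\le1.74\,\|w_\tau\|^2 .
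\]
Apply \eqref{eq-trace} to $p=\ell(w)$ with $C_0=1.74$ and $C_1=0.74$. By \eqref{eq-m0}, we arrive at $m(0)^2\le1.32\,Q_\perp\le\frac43Q_F$.
\end{proof}

\begin{lemma}\label{lem-core}
For $f\in\cD$ one has $4S\le\theta\big(3m(0)^2+4Q_K\big)$.
\end{lemma}

\begin{proof}
Write $u:=z^2$ and $b:=4-u\in(3,4)$, so that $h^2=b-s$. Consider $J=(\alpha\nabla_xM,\beta)$ with $\alpha,\beta$ depending on $z$ only. From $s\le2$ and $\av s=\frac34$ we get
\begin{align*}
\av{R(J)}&\le\Big(\frac{16}3-\frac{2u}3\Big)\alpha^2G^2+2\sqrt{3u}\,|\alpha\beta|G+\Big(\frac{13}6+\frac{4u}3\Big)\beta^2\\
&\le R_1\alpha^2G^2+R_2\beta^2,
\end{align*}
where the mixed term was bounded by $4(1-u)\alpha^2G^2+\frac{3u}{4(1-u)}\beta^2$, and
\[
R_1:=\frac{14}3(b-2),\qquad R_2:=\frac{13}{6(1-u)}\Big(1-\frac u{26}-\frac{8u^2}{13}\Big).
\]
The choice $\alpha=1/R_1$, $\beta=m'/R_2$ in \eqref{eq-core} yields
\begin{equation}\label{eq-kin}
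4Q_K\ge\int_0^1\Big(\frac{G^2}{R_1}+\frac{m'^2}{R_2}\Big)\dd z .
\end{equation}

We turn to $S$. Lemma~\ref{lem-num}(c) with $r=s/b$ gives $4h^{-4}\le5.5\,b^{-2}+104\,b^{-5}s^3$. We use \eqref{eq-poin}, Lemma~\ref{lem-num}(b) and $41.6\,b^{-5}|m|G\le\frac1{30}G^2+13000\,b^{-10}m^2$ to obtain
\begin{equation}\label{eq-pot}
\begin{gathered}
4S\le\int_0^1\big(U_1G^2+U_2m^2\big)\dd z,\\
U_1:=\frac{0.372}{b^2}+\frac{33.3}{b^5}+\frac1{30},\qquad U_2:=\frac{5.5}{b^2}+\frac{72.1}{b^5}+\frac{13000}{b^{10}} .
\end{gathered}
\end{equation}
For $b\in[3,4]$, the derivative of $(b-2)U_1$ with respect to $b$ is
\[
0.372\,\frac{4-b}{b^3}-33.3\,\frac{4b-10}{b^6}+\frac1{30}\le\frac{0.372}{27}-\frac{33.3\cdot6}{4096}+\frac1{30}<0 .
\]
Thus $R_1U_1$ is largest at $b=3$, where it is less than $0.988$, and $U_1\le\theta/R_1$. In view of \eqref{eq-kin} and \eqref{eq-pot}, it remains to show that
\begin{equation}\label{eq-1d}
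\int_0^1U_2m^2\dd z\le\theta\Big(3m(0)^2+\int_0^1\frac{m'^2}{R_2}\dd z\Big).
\end{equation}

The Taylor series of $U_2$ in $u$ has positive coefficients. Keeping the first three terms and using $u^k\le u^3$ in the others, we find
\[
U_2\le U:=0.427+0.291u+0.174u^2+0.238u^3 .
\]
Put $\psi(z):=\frac13+\frac{13}6z$ and $j(z):=\int_z^1U\psi\,\dd z'$. A direct integration gives
\[
\int_z^12z'U\,\dd z'=(1-u)\big(0.69+0.263u+0.1175u^2+0.0595u^3\big).
\]
Moreover, $\int_z^1U\dd z'\le0.6(1-u)$. Indeed, the difference $0.6(1-z^2)-\int_z^1U\dd z'$ equals $0.0072$ at $z=0$ and vanishes at $z=1$. Its derivative $U-1.2z$ is convex, positive at $0$ and negative at $1$, so the difference first increases and then decreases. Consequently,
\[
j\le(1-u)\big(0.95+0.29u+0.13u^2+0.07u^3\big),
\]
and therefore
\[
j(0)\le\theta,\qquad R_2\,j/\psi'\le0.95+0.26u-0.46u^2\le\theta .
\]
The function $W:=j/(\theta\psi)$ thus satisfies $W(0)\le3$, $W(1)=0$ and
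\[
-W'-R_2W^2=\frac U\theta+\frac{j\,(\theta\psi'-R_2j)}{\theta^2\psi^2}\ge\frac{U_2}\theta .
\]
Integrating $m'^2/R_2\ge W(m^2)'-R_2W^2m^2$ over $(0,1)$ we obtain \eqref{eq-1d}.
\end{proof}

This completes the proof of Proposition~\ref{prop-main} and of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{s2}

We use test functions which are constant on the core and depend only on $t$ in the funnels. Their energy involves the ratio $\rho$ of the volume of the core to the volume of $\Sigma$, which we estimate first.

\subsection{The volume of the core}

Sharper bounds of the following type are due to Miyamoto \cite{Miy}. We give a short proof of the version we need, based on the decomposition of the boundary used by Basmajian \cite{Bas}.

\begin{lemma}\label{lem-vol}
For any Kleinian packing one has $\rho\ge\dfrac{n-1}{2n}$.
\end{lemma}

\begin{proof}
We work in the hyperboloid model, with the Lorentz product $(\cdot,\cdot)$. For $B\in\cP$, let $H_B$ be the hyperplane spanned by $\partial B$, and let $e_B$ be its unit normal pointing away from $B$. Fix $B$. For $B'\ne B$ and $w\in H_B$ put
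\[
a_{B'}:=-(e_B,e_{B'})\ge1,\qquad\sigma_{B'}(w):=(w,e_{B'})>0 .
\]
The normal ray $w\cosh t+e_B\sinh t$, $t>0$, stays closer to $H_B$ than to $H_{B'}$ as long as $\tanh t<\sigma_{B'}/(1+a_{B'})$. In particular, $H_B$ remains the unique nearest hyperplane for
\[
t<T(w):=\inf\nolimits_{B'\ne B}\frac{\sigma_{B'}(w)}{2a_{B'}} .
\]
The collars $\{0<t<T\}$ of the various $H_B$ lie in the convex hull of the limit set, are disjoint, and are permuted by $\Gamma$. Their volume element is $\cosh^nt\,\dd t\,\dd\Sigma$, so the volume of the core is at least $\int_\Sigma T\,\dd\Sigma$.

The ray ends in $B'$ exactly when $w$ belongs to $O_{B'}:=\{\sigma_{B'}<a_{B'}\}$. These sets are disjoint, and hence $T=\sigma_{B'}/(2a_{B'})$ on $O_{B'}$. They cover $H_B$ up to a null set, because the limit set has dimension less than $n$ \cite{Tuk}. So it suffices to show that the mean of $\sigma/a$ is at least $(n-1)/n$ on the quotient of $O_{B'}$ by the common stabilizer of $B$ and $B'$. Here we have dropped the index $B'$, and the quotient has finite volume since it embeds in $\Sigma$.

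If $a>1$, then $\sigma=\sqrt{a^2-1}\cosh r$, where $r$ is the distance to a point of $H_B$. If $a=1$, then $\log\sigma$ is a Busemann function. In both cases, the distribution of $\sigma$ on $(0,a)$ has a density proportional to $(\sigma^2-a^2+1)^{(n-2)/2}$ for $\sigma^2>a^2-1$, and zero otherwise. This is $\sigma^{n-2}$ times a non-decreasing function. The mean of $\sigma/a$ is therefore at least its mean for the density $\sigma^{n-2}$, which is $(n-1)/n$.
\end{proof}

\subsection{Test functions}

Let $p$ be a polynomial and let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. Define $f$ as $p(0)$ on the core and as $(\cosh t)^{-n/2}p(\tanh t)\chi(t/R)$ on the funnels. Since the core and $\Sigma$ have finite volume, $f$ belongs to $H^1(\Gamma\backslash\HH^{n+1})$. The computation leading to \eqref{eq-QF} shows that, as $R\to\infty$,
\[
\frac1{|\Sigma|}\int\big(|\nabla f|^2-\nu f^2\big)\dd V\to\mathcal E(p):=\int_0^1\big((1-\tau^2)p'^2-cp^2\big)\dd\tau-\nu\rho\,p(0)^2 .
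\]
By the min-max principle, $N(\Gamma)$ is at least the dimension of any space of polynomials on which $\mathcal E$ is negative definite. For linear polynomials,
\[
-\mathcal E(\alpha+\beta\tau)=(c+\nu\rho)\alpha^2+c\,\alpha\beta+\frac{c-2}3\beta^2 .
\]
For $n\ge5$ we have $c>2$, and this form is positive definite if and only if
\[
c(c-8)+4\nu\rho\,(c-2)>0 .
\]
By Lemma~\ref{lem-vol}, $4\nu\rho\ge n(n-1)/2$. The left-hand side is therefore at least $25/16$ for $n=5$ and at least $48$ for $n=6$. For $n\ge7$ it is positive because $c>8$. Hence $N(\Gamma)\ge2$.

Finally, the odd Legendre polynomials $P_l$ are orthogonal on $(0,1)$ and diagonalize $\mathcal E$, with $\mathcal E(P_l)=\big(l(l+1)-c\big)\int_0^1P_l^2\dd\tau$. This is negative for $l<n/2-1$, which holds for $\lceil n/4\rceil-1$ odd values of $l$. As $P_l(0)=0$, these test functions can be placed in each of the $k$ funnels separately. Thus $N(\Gamma)\ge k(\lceil n/4\rceil-1)$, and Theorem~\ref{thm2} is proved.

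\appendix

\section{Proof of Lemma~\ref{lem-num}}\label{app}

The Voronoi cell of $L$ is a rhombic dodecahedron. It consists of twelve pyramids with apex $0$ and height $1$, whose bases are rhombi with half-diagonals $1$ and $1/\sqrt2$. The mean over such a rhombus of the $2i$th power of the distance to its centre is
\[
e_i=\frac2{(2i+2)!}\sum_{l=0}^i\binom il2^{-l}(2l)!\,(2i-2l)!\,,\qquad\text{and}\quad\av{s^k}=\frac3{2k+3}\sum_{i=0}^k\binom kie_i .
\]
One finds $e_0=1$, $e_1=\frac14$, $e_2=\frac{17}{180}$, $e_3=\frac{51}{1120}$, $e_4<0.02608$, $e_5<0.01685$ and $e_6<0.01183$. Hence
\[
\av s=\tfrac34,\qquad\av{s^2}=\tfrac{41}{60},\qquad\av{s^3}=\tfrac{1397}{2016}<0.693,\qquad\av{s^6}<1.0664 ,
\]
and therefore
\begin{equation}\label{eq-mom}
\Var s=\tfrac{29}{240},\qquad\av{(s-\tfrac34)^3}=-\tfrac1{1260},\qquad\Var s^3<0.766^2 .
\end{equation}

(a) We have $\av{h_0^3}^2\le\av{4-s}\av{(4-s)^2}=\frac{13}4\cdot\frac{641}{60}<5.9^2$. Put $\varphi(s):=(4-s)^{-3/2}$. Jensen's inequality gives $\av\varphi\ge\varphi(\frac34)=0.17067\ldots$. Define $k_1$ and $k_2$ by
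\[
\varphi(s)-\varphi(\tfrac34)=(s-\tfrac34)k_1(s)=(s-\tfrac34)\varphi'(\tfrac34)+(s-\tfrac34)^2k_2(s).
\]
Both are power series in $s$ with positive coefficients, so $k_1^2$ and $k_2$ are convex and increasing on $[0,2]$. Bounding such a function $k$ by its chord and using \eqref{eq-mom}, we get
\[
\av{(s-\tfrac34)^2k(s)}\le\frac{29}{240}\cdot\frac{5k(0)+3k(2)}8 .
\]
Now $k_1(0)<0.061$ and $k_1(2)<0.147$ give $\Var\varphi\le0.0013$, while $k_2(0)<0.024$ and $k_2(2)<0.0541$ give $\av\varphi\le0.175$.

(b) The Fourier frequencies of $\RR^3/L$ are $\pi l/\sqrt2$, where $l\in\ZZ^3$ has all coordinates of the same parity. The values $|l|^2=3,4,8,11,12,16,19,20$ occur $8,6,12,24,8,6,24,24$ times respectively, and all other non-zero $l$ have $|l|^2\ge24$. The function $|l|^{-4}$ is subharmonic away from $0$, and the balls of radius $\sqrt3/2$ centred at these points are disjoint. Therefore
\[
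\sum_{l\ne0}|l|^{-4}\le1.856+\frac2{\sqrt3\,\pi}\cdot\frac{4\pi}{\sqrt{24}-\sqrt3/2}<3.01 .
\]
Put $\widetilde M:=M-m$. By the Hausdorff--Young and H\"older inequalities,
\[
\av{\widetilde M^4}^{1/2}\le\frac2{\pi^2}\Big(\sum_{l\ne0}|l|^{-4}\Big)^{1/2}G^2\le0.352\,G^2 .
\]
Together with \eqref{eq-poin} and \eqref{eq-mom}, this gives
\begin{align*}
\av{s^3M^2}&=\av{s^3}\av{M^2}+\av{(s^3-\av{s^3})(2m\widetilde M+\widetilde M^2)}\\
&\le0.693\Big(m^2+\frac{G^2}{14.8}\Big)+0.766\Big(\frac{2|m|G}{\sqrt{14.8}}+0.352\,G^2\Big),
\end{align*}
and (b) follows.

(c) Let $\Phi(r):=(1-r)^{-2}-26r^3$. Its derivative has the sign of $\frac1{39}-r^2(1-r)^3$, so $\Phi$ has exactly one local maximum in $(0,1)$, located in $(0.24,0.25)$. We have $\Phi(0.24)<1.372$ and $\Phi'<0.25$ on that interval, so the local maximum is less than $\frac{11}8$. At the endpoints, $\Phi(0)=1$ and $\Phi(\frac23)<1.3$. \qed

\end{document}
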